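\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Operanoids, Noncommutative Zonoids,\\ and Universality in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a single convex body in $\R^3$ can encode an entire von Neumann algebra. For every separable tracial von Neumann algebra $M$ we construct a noncommutative zonoid $Z_M\subset\R^3$ with the following property: if the three-dimensional normed space defined by $Z_M$ embeds isometrically in the predual of a von Neumann algebra, then so does all of $L^1(M)$. In particular, $Z_M$ is a limit of operanoids exactly when $M$ is Connes embeddable. This settles a problem of O'Reilly and Chandrasekaran in every dimension: all noncommutative zonoids in $\R^d$ are limits of operanoids if and only if $d\le 2$. We also prove that, already in $\R^3$, the classes of $m$-operanoids increase strictly with $m$, a limit of operanoids need not be a noncommutative zonoid, and $m$-operanoids approach their limits at no computable rate.
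\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{zonoid} centered at the origin is a convex body with support function $u\mapsto\mathbb{E}|\sum_i u_iX_i|$ for some random variables $X_1,\dots,X_d$. O'Reilly and Chandrasekaran \cite{OC} introduced two larger families. Replacing the $X_i$ by random Hermitian $m\times m$ matrices, and the absolute value by the trace norm, gives the \emph{$m$-operanoids}. Replacing them by self-adjoint elements of an operator algebra with a tracial state gives the \emph{noncommutative (NC) zonoids}. The latter are meant to describe the behavior of $m$-operanoids as $m\to\infty$, and \cite[Remark 26]{OC} asks whether every NC zonoid arises as such a limit. Since the Connes embedding conjecture is false \cite{JNVWY}, some tuples of operators have no matrix approximation. The difficulty is that a convex body seems to remember very little about the operators that define it. In the plane it does not even detect noncommutativity, because every centrally symmetric planar body is a zonoid \cite{Bolker}.

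\subsection{Our Contributions}

We prove that one more dimension allows a body to remember a whole algebra. Our main result, Theorem~\ref{t:main}, attaches to each separable tracial von Neumann algebra $M$ an NC zonoid $Z_M\subset\R^3$, with support function $h_{Z_M}$, such that for \emph{every} von Neumann algebra $N$,
\[
(\R^3,h_{Z_M})\text{ embeds isometrically in }N_*
\quad\Longrightarrow\quad
L^1(M)\text{ embeds isometrically in }N_*.
\]
In this case $N$ contains a copy of $M$ as a Jordan algebra. The body is defined by three operators in $M\vt\cR$, where $\cR$ is the hyperfinite $\mathrm{II}_1$ factor. Two of them commute and do not depend on $M$. When $M\cong M\vt\cR$, one three-dimensional subspace of $L^1(M)$ therefore decides which noncommutative $L^1$ spaces contain $L^1(M)$ isometrically.

In Section~\ref{sec:pencils} we define \emph{arrowhead pencils} and use them to construct $Z_M$. These pencils carry countably many positive operators, called labels, each attached to its own numerical ratio.

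Section~\ref{sec:properties} shows that the associated bodies are rigid. By Theorem~\ref{t:rigid}, every representation of such a body is again an arrowhead pencil, and the body determines inner products between the labels. The proof expands the support function around a plane on which it is piecewise linear. The poles of the second-order coefficient reveal the ratios, and the poles of the fourth-order coefficient reveal the inner products.

Section~\ref{sec:applications} draws consequences for operanoids in $\R^3$. Theorem~\ref{t:hierarchy} gives, for each $m$, an $(m+1)$-operanoid that is not an $m$-operanoid; the case $m=1$ appears in \cite{H1,OC}. Theorem~\ref{t:connes} shows that $Z_M$ is a limit of operanoids if and only if $M$ is Connes embeddable. We deduce in Theorem~\ref{t:classes} that NC zonoids and limits of operanoids coincide for $d\le2$, while neither class contains the other for $d\ge3$. Finally, Theorem~\ref{t:rate} rules out a computable bound on the matrix size needed for a given accuracy.

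\subsection{Related Work}

The closest earlier result is due to Kirchberg \cite{Kirchberg}. He proved that a separable tracial von Neumann algebra $M$ is Connes embeddable if and only if all finite-dimensional subspaces of $L^1(M)$ embed almost isometrically in the trace class. Together with \cite{JNVWY}, this produces a subspace with no matrix approximation, but it gives no control on the dimension. We use Kirchberg's theorem, and we reduce his criterion to one space of dimension three. Explicit polynomial witnesses for the failure of the embedding conjecture are given in \cite{WZ}.

Isometries defined on a whole noncommutative $L^p$ space, $p\ne2$, come from Jordan homomorphisms by a theorem of Yeadon \cite{Yeadon}. For subspaces, de la Salle \cite{dlS} recovers the generated algebra from norms of linear combinations with \emph{matrix} coefficients. Matrix coefficients also enter the linearization of the embedding problem by Collins and Dykema \cite{CD}. With scalar coefficients, Regev and Vidick \cite{RV} force $n$ anticommuting matrices using $2n+2$ points of the trace class. In our setting the coefficients are real scalars and the dimension does not grow with the algebra.

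Pairs of operators behave differently. Hein\"avaara \cite{H2} showed that every real plane in a Schatten class embeds isometrically in a commutative $L^p$ space, and his joint spectral measure has been constructed for positive pairs in finite von Neumann algebras \cite{PRT}.

Several of our tools are classical. Equality cases of the triangle inequality are a standard source of positivity and disjointness, as in \cite{RV}. Our expansions are of Daletskii--Krein type, and perturbation theory was applied to isometric embeddings of Schatten classes in \cite{CHPPR}. The idea that the positive cone of $L^2(M)$ determines the Jordan structure of $M$ goes back to Connes \cite{Connes}.

\subsection{Notation and Terminology}\label{sec:notation}

All convex bodies are symmetric about the origin, $h_Z$ is the support function of $Z$, and limits of bodies are taken in the Hausdorff metric. A \emph{tracial algebra} $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. It is \emph{separable} if its predual is, and it is then \emph{Connes embeddable} if it has a trace-preserving embedding in an ultrapower of $\cR$. An NC zonoid has support function $\tau(|\sum_iu_ia_i|)$ for self-adjoint $a_i$ in a tracial algebra. By the GNS construction, tracial $C^*$-probability spaces give the same bodies. An \emph{$m$-operatope} is an $m$-operanoid whose random matrices take finitely many values.

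Limits of matrices lead to algebras without a trace, so we use the Haagerup spaces $L^p(N)$ of an arbitrary von Neumann algebra $N$. The following facts can be found in \cite{PX,Takesaki,Terp}. The spaces $L^p(N)$ lie in the $*$-algebra of measurable operators affiliated with a semifinite algebra $\widetilde N\supseteq N$. They satisfy H\"older's inequality, and $L^\infty(N)=N$. The partial isometry in the polar decomposition of an element of $L^p(N)$ belongs to $N$. There is a functional $\tr$ on $L^1(N)$, with $\tr(XY)=\tr(YX)$ and $\|Y\|_1=\tr|Y|$, which identifies $L^1(N)$ with the predual $N_*$. The inner product of $L^2(N)$ is $\langle\eta,\xi\rangle=\tr(\xi^*\eta)$. For a projection $q$ we have $L^1(qNq)=qL^1(N)q$. If $N$ has a faithful normal semifinite trace, we identify these spaces with the usual ones.

Let $\sigma\in L^1(N)$ be positive with support $1$, and put $\varphi(x)=\tr(\sigma x)$. Every $Y\in L^1(N)$ with $0\le Y\le\sigma$ lies in $\sigma^{1/2}N\sigma^{1/2}$. A bounded sequence $x_n\in N$ converges strongly if and only if $x_n\sigma^{1/2}$ converges in $L^2(N)$. The modular group on $N$ and the modular operator on $L^2(N)$ are given by
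\[
\alpha_t(x)=\sigma^{it}x\sigma^{-it},\qquad \Delta^{it}\xi=\sigma^{it}\xi\sigma^{-it}.
\]
We have $\Delta^{-1/2}(\sigma^{1/2}x)=x\sigma^{1/2}$, and $\sigma^{1/2}N$ is a core for $\Delta^{-1/2}$. The map $\xi\mapsto\xi^*$ conjugates $\Delta$ to $\Delta^{-1}$. The fixed points of $\alpha$ form the \emph{centralizer} $N_\varphi$, on which $\varphi$ is a faithful trace. Averaging over $t$ gives a normal conditional expectation $\mathsf E:N\to N_\varphi$. For matrices, $\sigma$ is positive definite and $\Delta\xi=\sigma\xi\sigma^{-1}$.

\section{Arrowhead Pencils}\label{sec:pencils}

This section constructs the bodies that we study. Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:examples} gives the two families of examples needed later.

\subsection{Definition}\label{sec:def}

A \emph{representation} of a body $Z\subset\R^3$ in a von Neumann algebra $N$ is a real-linear map $L:\R^3\to L^1(N)$ with $\|L(u)\|_1=h_Z(u)$ for all $u$. Its values need not be self-adjoint. We single out representations of a special form.

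\begin{definition}
A \emph{layered pencil} in $N$ is a map
\[
L(u)=\sigma^{1/2}\big(u_1+u_2(p_+-p_-)+u_3b\big)\sigma^{1/2},\qquad u\in\R^3,
\]
where $\sigma\in L^1(N)$ is positive with support $1$, $b\in N$ is self-adjoint, and $p_+,p_0,p_-$ are projections that commute with $\sigma$ and sum to $1$.
\end{definition}

We also write $p_k$, $k\in\{1,0,-1\}$, for these projections. The symbols $\varphi,\alpha,\Delta$ always refer to $\sigma$.

Let $\cE=\cE_+\sqcup\cE_-$ be a countable set. A family of \emph{ratios} consists of numbers $\rho_e\in(0,\frac14]$, $e\in\cE$, satisfying
\begin{equation}\label{e:sidon}
\rho_e\rho_f=\rho_{e'}\rho_{f'}\quad\Longrightarrow\quad\{e,f\}=\{e',f'\}.
\end{equation}
In particular, the $\rho_e$ are distinct.

\begin{definition}\label{d:arrow}
A layered pencil is an \emph{arrowhead pencil} with ratios $(\rho_e)$ if there are operators $b_e\in p_\pm Np_0$, $e\in\cE_\pm$, with the following properties.
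\begin{itemize}
\item[(i)] $\alpha_t(b_e)=\rho_e^{it}b_e$ for all $t$. Equivalently, $\sigma b_e=\rho_eb_e\sigma$.
\item[(ii)] The operator $b$ is the strong limit of a bounded sequence of finite sums $b^{(n)}=\sum_e\kappa_{n,e}(b_e+b_e^*)$, where $\kappa_{n,e}\in[0,1]$ and $\kappa_{n,e}\to1$ for each $e$.
\end{itemize}
The positive operators $x_e=b_e^*b_e\in p_0N_\varphi p_0$ are the \emph{labels} of the pencil.
\end{definition}

Because the ratios are distinct, $\mathsf E(b_e^*b_f)=0$ for $e\ne f$, and $\mathsf E(b_e^*b)=x_e$. Expanding $\mathsf E(r^*r)\ge0$ for $r=b-\sum_{e\in F}b_e$, with $F$ finite, gives the first of the Bessel inequalities
\begin{equation}\label{e:bessel}
\sum_e x_e\le\|b\|^2,\qquad \sum_e b_eb_e^*\le\|b\|^2 .
\end{equation}
The second follows in the same way from $\mathsf E(rr^*)\ge0$.

\subsection{Examples}\label{sec:examples}

In both examples we set $b=\sum_e(b_e+b_e^*)$, and the series converges in norm.

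\subsubsection{Arrowhead matrices}\label{sec:W}

Let $1\le n\le\infty$, and let $E_{jk}$ be the matrix units on a Hilbert space whose basis is indexed by the integers $0\le j\le n$. Take $\cE_-=\emptyset$, let $\cE_+$ be the set of nonzero indices, and put
\[
\rho_j=2^{-2^j},\quad \sigma=E_{00}+\sum_{j\ge1}\rho_jE_{jj},\quad p_0=E_{00},\quad p_+=1-p_0,\quad b_j=2^{-j}E_{j0}.
\]
Condition \eqref{e:sidon} holds because a sum of two powers of $2$ determines its summands. We denote the body represented by this pencil by $W_n$. For finite $n$ it is an $(n+1)$-operatope. The finite pencils are compressions of the infinite one and converge to it in trace norm, so $W_n\to W_\infty$.

\subsubsection{The body of a tracial algebra}\label{sec:ZM}

Let $(M,\tau)$ be a separable tracial algebra. Choose contractions $y_1=1,y_2,y_3,\dots$ in $M$ such that the positive multiples of the operators $w_i=y_i^*y_i$ are $L^2$-dense in the positive cone $M_+$.

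Realize $\cR$ as the algebra of the equivalence relation $x-x'\in\mathbb Q$ on $[0,6)$, with normalized Lebesgue measure. It contains $L^\infty[0,6)$. For each rational $g\in[0,5]$, it also contains a partial isometry $v_g$ implementing the translation of $[0,1)$ onto $[g,g+1)$. Let $p_0,p_+,p_-$ be the indicator functions of $[0,1)$, $[1,4)$ and $[4,6)$. Let $\sigma(x)=c\,2^{-x}$, with $c$ chosen so that $\varphi(p_0)=1$. Then $\sigma v_g=2^{-g}v_g\sigma$. We regard these operators as elements of $M\vt\cR$.

Take $\cE_\pm=\{(\pm,i):i\ge1\}$ and define
\[
g_{(+,i)}=2+2^{-2i},\qquad g_{(-,i)}=4+2^{1-2i},\qquad \rho_e=2^{-g_e},\qquad b_{(\pm,i)}=2^{-i}\,y_i\otimes v_{g_{(\pm,i)}} .
\]
The fractional parts of the $g_e$ are distinct powers of $2$. Their sums can be read off modulo $2$, so \eqref{e:sidon} holds. We denote the body represented by this arrowhead pencil by $Z_M$, suppressing the choice of $(y_i)$. All the operators involved are bounded, so $Z_M$ is an NC zonoid. The labels are
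\begin{equation}\label{e:labels}
x_{(+,i)}=x_{(-,i)}=4^{-i}\,w_i\otimes p_0 .
\end{equation}

\section{Properties of Arrowhead Pencils}\label{sec:properties}

We now determine what a body remembers about an arrowhead pencil that represents it. Section~\ref{sec:expansion} computes two Taylor coefficients of the support function. Section~\ref{sec:rigidity} uses them to prove rigidity, and Section~\ref{sec:universality} derives the main theorem.

\subsection{Expansion of the Support Function}\label{sec:expansion}

Fix a layered pencil and $s\in(-1,0)$. Write $L(s,1,t)=H+tB$, where
\[
H=(s+p_+-p_-)\sigma,\qquad B=\sigma^{1/2}b\sigma^{1/2}.
\]
The sign of $H$ is $S_0=2p_+-1$. For real $\omega\ne0$, define bounded normal operators in $\widetilde N$ by
\[
G_\omega=(i\omega-H)^{-1},\qquad F_\omega=\sigma^{1/2}G_\omega,\qquad T_\omega=\sigma G_\omega .
\]
Let $\delta=\min(-s,1+s)$, so that $|H|\ge\delta\sigma$. The spectral theorem gives $\|T_\omega\|\le1/\delta$, and $\int_\R\|F_\omega\zeta\|^2\dint\omega\le\pi\|\zeta\|^2/\delta$ for every vector $\zeta$. Hence, for $\ell_1,\dots,\ell_q\in N$, the weak integral
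\begin{equation}\label{e:Sq}
S_q(\ell_1,\dots,\ell_q)=-\frac1\pi\int_\R F_\omega\,\ell_1T_\omega\,\ell_2\cdots T_\omega\,\ell_q\,F_\omega\dint\omega
\end{equation}
defines an operator of norm at most $\delta^{-q}\prod_j\|\ell_j\|$. We abbreviate $S_q=S_q(b,\dots,b)$.

\begin{lemma}\label{l:analytic}
For real $t$ with $|t|\,\|b\|<\delta$ we have $\sgn(H+tB)=\sum_{q\ge0}t^qS_q$ and
\[
\|L(s,1,t)\|_1=\|H\|_1+\sum_{q\ge1}c_q(s)\,t^q,\qquad c_q(s)=\frac1q\tr(S_{q-1}B).
\]
Each $c_q(s)$ is continuous in $b$ along bounded strongly convergent sequences.
\end{lemma}

\begin{proof}
Multiplying by $i\omega-H-tB$ in the algebra of measurable operators verifies that
\[
(i\omega-H-tB)^{-1}=G_\omega+tF_\omega(1-tbT_\omega)^{-1}bF_\omega .
\]
For self-adjoint $X$, the integral $-\frac1\pi\int_{\varepsilon<|\omega|<1/\varepsilon}(i\omega-X)^{-1}\dint\omega$ converges strongly to $\sgn X$ as $\varepsilon\to0$. Expanding the Neumann series and integrating gives the first formula. Since $\sgn(H+tB)\in N$, every $S_q$ lies in $N$.

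The number $\tr(\sgn(H+tB)B)$ is a subgradient of the convex function $t\mapsto\|H+tB\|_1$. Integrating it gives the second formula.

If $b^{(n)}\to b$ boundedly and strongly, then $S_q(b^{(n)},\dots,b^{(n)})\to S_q$ boundedly and weakly, by dominated convergence in \eqref{e:Sq}. Also $\sigma^{1/2}b^{(n)}\sigma^{1/2}\to B$ in $L^1(N)$. This proves the last claim.
\end{proof}

The second coefficient is an integral transform of spectral measures of the modular operator.

\begin{lemma}\label{l:c2}
For $k\in\{0,-1\}$, let $\nu_k$ be the spectral measure of $\Delta$ at the vector $\xi_k=p_+bp_k\sigma^{1/2}$. Then
\[
c_2(s)=2\sum_{k\in\{0,-1\}}\int_{(0,\infty)}\frac{\lambda\dint\nu_k(\lambda)}{\lambda(s+1)-(s+k)} .
\]
\end{lemma}

\begin{proof}
For small $t$, the operator $\sgn(H+tB)$ is close to $S_0$ in norm. It is therefore invertible, and its square is $1$. It also commutes with $H+tB$. Comparing terms of first order in $t$ gives
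\[
S_0S_1+S_1S_0=0,\qquad HS_1-S_1H=S_0B-BS_0 .
\]
Put $Y_k=p_+S_1p_k$ and $\eta_k=\sigma^{1/2}Y_k$. The first identity says that $S_1=\sum_k(Y_k+Y_k^*)$, whence $c_2(s)=\sum_k\re\langle\eta_k,\xi_k\rangle$. The second gives
\[
(s+1)\sigma Y_k-(s+k)Y_k\sigma=2\sigma^{1/2}\xi_k .
\]
Multiply by $x^*$ for $x\in N$ and apply $\tr$. With $\zeta=\sigma^{1/2}x$, we obtain
\[
(s+1)\langle\eta_k,\zeta\rangle-(s+k)\langle\Delta^{-1/2}\eta_k,\Delta^{-1/2}\zeta\rangle=2\langle\xi_k,\zeta\rangle .
\]
These vectors $\zeta$ form a core for $\Delta^{-1/2}$, and $s+1>0>s+k$. Therefore $\eta_k=2\big((s+1)-(s+k)\Delta^{-1}\big)^{-1}\xi_k$, and the formula follows.
\end{proof}

For the fourth coefficient we specialize to arrowhead pencils. For $e\in\cE_+$ and $f\in\cE_-$, set
\[
d_e(s)=\rho_e(s+1)-s,\qquad d_{ef}(s)=\rho_e(s+1)-\rho_f(s-1).
\]

\begin{lemma}\label{l:c4}
For an arrowhead pencil and $s\in(-1,0)$,
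\begin{equation}\label{e:c4}
\frac{c_4(s)}2=\sum_{e\in\cE_+,\,f\in\cE_-}\frac{\rho_e\rho_f\,\varphi(x_ex_f)}{d_e^2\,d_{ef}}
-\sum_{e\in\cE_+}\frac{\rho_e^2\,\varphi(x_e^2)}{d_e^3}
-\sum_{\substack{e,f\in\cE_+\\ e\ne f}}\frac{\gamma_{ef}}{d_e^2\,d_f},
\end{equation}
where $\gamma_{ef}=\rho_e\rho_f\varphi(x_ex_f)+\rho_e\varphi(b_eb_e^*b_fb_f^*)$. The families $\varphi(x_ex_f)$ and $\gamma_{ef}$ are nonnegative and summable.
\end{lemma}

\begin{proof}
The last sentence follows from \eqref{e:bessel}, since $\varphi$ is a trace on $N_\varphi$. We have $d_e\ge\delta$ and $d_{ef}\ge\delta\rho_e$. By Lemma~\ref{l:analytic} and dominated convergence, it thus suffices to prove \eqref{e:c4} for the operators $b^{(n)}$. So we assume that $b=\sum_e(b_e+b_e^*)$ is a finite sum.

Expand $c_4=\frac14\tr(S_3B)$ into words $\ell_1\ell_2\ell_3\ell_4$ in the letters $b_e,b_e^*$. A word contributes only if $\ell_j\in p_{k_{j-1}}Np_{k_j}$ for some $k_0,\dots,k_4$ with $k_4=k_0$. Put $\lambda_0=1$, and let $\lambda_j=\rho_e\lambda_{j-1}$ if $\ell_j=b_e^*$ and $\lambda_j=\lambda_{j-1}/\rho_e$ if $\ell_j=b_e$. Then $\ell_1\cdots\ell_j\sigma=\lambda_j\sigma\ell_1\cdots\ell_j$. Set $\mu_j=\lambda_j(s+k_j)$. Moving all functions of $\sigma$ to the left in \eqref{e:Sq} and rescaling $\omega$ gives
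\[
S_3(\ell_1,\ell_2,\ell_3)=\lambda_1\lambda_2\lambda_3^{1/2}\,D\;\ell_1\ell_2\ell_3,
\qquad
D=-\frac1\pi\int_\R\frac{\mathrm d\omega}{\prod_{j=0}^3(i\omega-\mu_j)} .
\]
Here $D$ is twice the sum of the residues of $\prod_{j=0}^3(z-\mu_j)^{-1}$ in the right half-plane. The contribution of the word to $c_4$ is therefore
\begin{equation}\label{e:word}
\tfrac14\,\lambda_1\lambda_2\lambda_3\,D\,\varphi(\ell_1\ell_2\ell_3\ell_4).
\end{equation}
It vanishes unless $\lambda_4=1$, because $\varphi$ is $\alpha$-invariant. It also vanishes unless some $k_j$ equals $1$, because otherwise all the $\mu_j$ are negative.

Rotating the word to $\ell_2\ell_3\ell_4\ell_1$ multiplies $\lambda_1\lambda_2\lambda_3$ by $\lambda_1^{-4}$, the number $D$ by $\lambda_1^3$, and the value of $\varphi$ by $\lambda_1$. So \eqref{e:word} is invariant under rotation. Every contributing word is a rotation of some $b_{e_1}^*b_{e_2}b_{e_3}^*b_{e_4}$ with $\rho_{e_1}\rho_{e_3}=\rho_{e_2}\rho_{e_4}$. By \eqref{e:sidon}, either $e_1=e_2$ and $e_3=e_4$, or $e_1=e_4$ and $e_2=e_3$. This leaves the following classes.
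\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|c|c|l}
\text{word}&\text{indices}&\text{rotations}&\lambda_1\lambda_2\lambda_3&D\\ \hline
b_e^*b_eb_f^*b_f&e\in\cE_+,\ f\in\cE_-&4&\rho_e\rho_f&2d_e^{-2}d_{ef}^{-1}\\
b_e^*b_eb_e^*b_e&e\in\cE_+&2&\rho_e^2&-4d_e^{-3}\\
b_e^*b_eb_f^*b_f&\{e,f\}\subseteq\cE_+,\ e\ne f&4&\rho_e\rho_f&-2(d_e^{-2}d_f^{-1}+d_e^{-1}d_f^{-2})\\
b_eb_e^*b_fb_f^*&\{e,f\}\subseteq\cE_+,\ e\ne f&4&(\rho_e\rho_f)^{-1}&-2\rho_e\rho_f(\rho_ed_e^{-2}d_f^{-1}+\rho_fd_e^{-1}d_f^{-2})
\end{array}
\]
Summing \eqref{e:word} over these classes gives \eqref{e:c4}.
\end{proof}

\subsection{Rigidity}\label{sec:rigidity}

To apply these formulas to an arbitrary representation, we must first show that it is layered. We use the following standard description of norming functionals.

\begin{lemma}\label{l:norming}
Let $Y\in L^1(N)$, and let $z\in N$ be a contraction with $\re\tr(z^*Y)=\|Y\|_1$. Then $z|Y|=Y$ and $z^*Y=|Y|$. If $H,B\in L^1(N)$ are self-adjoint and $q$ is the kernel projection of $H$, then the right and left derivatives of $t\mapsto\|H+tB\|_1$ at $0$ differ by $2\|qBq\|_1$.
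\end{lemma}

\begin{proof}
Let $Y=U|Y|$ be the polar decomposition. The squared $L^2$ norms of $(z-U)|Y|^{1/2}$ and $(z^*U-1)|Y|^{1/2}$ are at most $2\|Y\|_1-2\re\tr(z^*Y)=0$. This proves the first claim. It follows that the contractions norming $H$ are exactly the operators $\sgn H+z'$ with $z'\in qNq$ and $\|z'\|\le1$. The one-sided derivatives are the maximum and the minimum of $\re\tr(z^*B)$ over these contractions.
\end{proof}

In particular, if $\|\sum_jY_j\|_1=\sum_j\|Y_j\|_1$, then the first claim applies to each $Y_j$, with $z$ the partial isometry of $\sum_jY_j$.

\begin{theorem}\label{t:rigid}
Let $Z\subset\R^3$ be represented by an arrowhead pencil $L^\circ$ with ratios $(\rho_e)$. Let $L$ be any representation of $Z$ in a von Neumann algebra $N$, let $V$ be the partial isometry of $L(1,0,0)$, and put $q=V^*V$. Then $V^*L$ is an arrowhead pencil in $qNq$ that represents $Z$ and has the same ratios. Moreover, the numbers
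\begin{equation}\label{e:data}
\varphi(p_0),\qquad\varphi(x_e),\ \varphi(x_e^2)\quad(e\in\cE),\qquad \varphi(x_ex_f)\quad(e\in\cE_+,\ f\in\cE_-)
\end{equation}
are the same for $V^*L$ and for $L^\circ$.
\end{theorem}

\begin{proof}
We mark the objects belonging to $L^\circ$ with a superscript $\circ$.

\emph{Step 1: the layers.} The operator $L^\circ(u)$ is positive for $u$ in an open cone containing $(1,0,0)$, and $h_Z$ is linear on this cone. Choose a basis $u^{(1)},u^{(2)},u^{(3)}$ in the cone with sum $(1,0,0)$. By Lemma~\ref{l:norming},
\[
V^*L(u^{(j)})=|L(u^{(j)})|,\qquad V|L(u^{(j)})|=L(u^{(j)}).
\]
Thus $L=VV^*L$, and $V^*L$ represents $Z$. Replace $L$ by $V^*L$. Now $\sigma=L(1,0,0)$ is positive with support $q$, and $0\le L(u^{(j)})\le\sigma$. After replacing $N$ by $qNq$, we have
\[
L(u)=u_1\sigma+u_2A+u_3\sigma^{1/2}b\sigma^{1/2}
\]
with self-adjoint $A\in L^1(N)$ and $b\in N$.

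The identity $\tr L(u)=\tr L^\circ(u)$ holds on the chosen basis, and hence for all $u$. Since $L^\circ(1,\pm1,0)\ge0$, we get $\tr(\sigma\pm A)=\|\sigma\pm A\|_1$, so $\sigma\pm A\ge0$. Next, $h_Z(u_1,u_2,0)=\sum_k\varphi^\circ(p_k^\circ)|u_1+ku_2|$, which gives
\[
\|\sigma\pm2A\|_1=\|\sigma\pm A\|_1+\|A\|_1 .
\]
Let $p_\pm$ be the supports of the positive and negative parts $A_\pm$ of $A$, and put $p_0=1-p_+-p_-$. For $z=\sgn(\sigma+2A)$, Lemma~\ref{l:norming} gives $z(\sigma+A)=\sigma+A$ and $z|A|=A$. The second identity implies $p_-z=-p_-$, and then the first implies $p_-(\sigma+A)=0$. Hence $p_-\sigma=A_-$, and likewise $p_+\sigma=A_+$. So the $p_k$ commute with $\sigma$ and $A=(p_+-p_-)\sigma$. The pencil $L$ is layered, and $\varphi(p_k)=\varphi^\circ(p_k^\circ)$ for each $k$.

\emph{Step 2: the diagonal blocks.} The kernel projection of $L(-k,1,0)$ is $p_k$. By Lemma~\ref{l:norming}, the function $h_Z$ determines $\|\sigma^{1/2}p_kbp_k\sigma^{1/2}\|_1$. This number is zero for $L^\circ$. Therefore $p_kbp_k=0$ for each $k$.

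\emph{Step 3: the ratios.} By Lemma~\ref{l:analytic}, the pencils $L$ and $L^\circ$ have the same coefficients $c_q(s)$. Lemma~\ref{l:c2} can be rewritten as
\[
c_2(s)=\int_{[-2,2]}\frac{\mathrm d\theta(\beta)}{1+\beta(s+\frac12)} .
\]
Here $\theta$ is the sum of the images of $\frac{4\lambda}{\lambda+1}\dint\nu_0(\lambda)$ and $\frac{4\lambda}{\lambda+3}\dint\nu_{-1}(\lambda)$ under the respective injective maps
\[
\beta_0(\lambda)=2\,\frac{\lambda-1}{\lambda+1},\qquad \beta_{-1}(\lambda)=2\,\frac{\lambda-1}{\lambda+3}.
\]
The Taylor coefficients of $c_2$ at $-\frac12$ determine the moments of $\theta$, so $\theta=\theta^\circ$. For $L^\circ$ we have $\nu_{-1}^\circ=0$, while $\nu_0^\circ$ consists of atoms of mass $\varphi^\circ(x_e^\circ)$ at the points $\rho_e$, $e\in\cE_+$. Since $\rho_e\le\frac14$, the measure $\theta^\circ$ lives on $[-2,-\frac65]$. But $\beta_{-1}>-\frac23$ everywhere. It follows that $\nu_{-1}=0$, that is, $p_+bp_-=0$, and that $\nu_0=\nu_0^\circ$.

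Replacing $u_2$ by $-u_2$ exchanges $p_+$ with $p_-$ and $\cE_+$ with $\cE_-$, so the same conclusion holds for $p_-bp_0$. Thus $b=a+a^*$, where $a=p_+bp_0+p_-bp_0$. The vector $p_\pm bp_0\sigma^{1/2}$ is a sum of eigenvectors of $\Delta$ with eigenvalues $\rho_e$ and squared norms $\varphi^\circ(x_e^\circ)$, for $e\in\cE_\pm$. Consequently $a^*\sigma^{1/2}=(\Delta^{1/2}a\sigma^{1/2})^*$ is a sum of eigenvectors with eigenvalues $1/\rho_e$.

By the mean ergodic theorem, the strong limits
\[
b_e=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\rho_e^{-it}\alpha_t(b)\dint t
\]
exist, and $b_e\sigma^{1/2}$ is the component of $b\sigma^{1/2}$ with eigenvalue $\rho_e$. Hence $b_e\in p_\pm Np_0$ for $e\in\cE_\pm$, condition (i) of Definition~\ref{d:arrow} holds, and $\varphi(x_e)=\varphi^\circ(x_e^\circ)$.

For condition (ii) we use Bochner--Fej\'er summation. Let $(\Lambda_n)$ be a F{\o}lner sequence in the countable subgroup of $\R$ generated by the numbers $\log\rho_e$. The trigonometric polynomial $K_n(t)=|\Lambda_n|^{-1}|\sum_{g\in\Lambda_n}\exp(igt)|^2$ is nonnegative and has mean $1$. The mean $b^{(n)}$ of $K_n(t)\alpha_t(b)$ therefore has norm at most $\|b\|$. It has the required form, with $\kappa_{n,e}=|\Lambda_n\cap(\Lambda_n+\log\rho_e)|/|\Lambda_n|$. The eigenvector expansion of $b\sigma^{1/2}$ shows that $b^{(n)}\sigma^{1/2}\to b\sigma^{1/2}$. So $L$ is an arrowhead pencil.

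\emph{Step 4: the inner products.} Formula \eqref{e:c4} now holds for both pencils. It remains to recover its coefficients from the function $c_4$. The zeros of $d_e$ and $d_{ef}$ are
\[
s_e=\frac{\rho_e}{1-\rho_e}\in\big(0,\tfrac13\big],\qquad s_{ef}=\frac{\rho_f+\rho_e}{\rho_f-\rho_e}\notin[-1,1].
\]
By \eqref{e:sidon}, all these points are distinct. For complex $s\neq1$,
\[
|d_e(s)|\ge\tfrac34|s-s_e|,\qquad |d_{ef}(s)|\ge\frac{2\rho_e|\im s|}{|s-1|}.
\]
The second bound comes from the imaginary part of $d_{ef}(s)/(s-1)$. If $|\re s|<1$, we also have $\re d_{ef}(s)\ge\rho_e(1+\re s)$. Hence the series \eqref{e:c4} continues $c_4$ holomorphically to the connected domain $(\C\setminus\R)\cup(-1,0)$, and the continuation is determined by $h_Z$.

Let $s=s_e+i\varepsilon$ with $\varepsilon\downarrow0$, and multiply \eqref{e:c4} by $d_e(s)^3$. The bounds above dominate all the terms by a summable family. Only one term has a triple pole at $s_e$, so
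\[
\lim_{\varepsilon\downarrow0}d_e(s)^3c_4(s)=-2\rho_e^2\,\varphi(x_e^2).
\]
Next let $s=s_{ef}+i\varepsilon$. Now $|d_{e'}(s)|\ge\frac12$ for every $e'\in\cE_+$, and dominated convergence gives
\[
\lim_{\varepsilon\downarrow0}d_{ef}(s)\,c_4(s)=\frac{2\rho_e\rho_f\,\varphi(x_ex_f)}{d_e(s_{ef})^2}.
\]
Finally, replacing $u_2$ by $-u_2$ recovers $\varphi(x_f^2)$ for $f\in\cE_-$.
\end{proof}

\subsection{Universality}\label{sec:universality}

We can now prove the main result. Recall that a \emph{Jordan homomorphism} is a linear map that preserves adjoints and squares.

\begin{theorem}\label{t:main}
Let $(M,\tau)$ be a separable tracial algebra, and let $Z_M\subset\R^3$ be the NC zonoid of Section~\ref{sec:ZM}. Suppose that $(\R^3,h_{Z_M})$ is isometric to a real subspace of the predual of a von Neumann algebra $N$. Then there is a normal injective Jordan homomorphism $J:M\to N$, and $L^1(M)$ is linearly isometric to a subspace of $N_*$.
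\end{theorem}

\begin{proof}
Theorem~\ref{t:rigid} gives an arrowhead pencil in a corner of $N$. Its labels lie in $Q=p_0N_\varphi p_0$, on which $\varphi$ is a faithful tracial state. By \eqref{e:labels} and \eqref{e:data}, $\varphi\big((x_{(+,i)}-x_{(-,i)})^2\big)=0$. We may therefore put $X_i=4^ix_{(+,i)}=4^ix_{(-,i)}$. These operators are positive, and
\[
\varphi(X_i)=\tau(w_i),\qquad\varphi(X_iX_j)=\tau(w_iw_j).
\]
Since $w_1=1$, we get $\varphi((X_1-p_0)^2)=0$. Thus $X_1=p_0$, the unit of $Q$.

The assignment $w_i\mapsto X_i$ extends to a linear isometry $J:L^2(M,\tau)\to L^2(Q,\varphi)$. By the choice of the $w_i$, it maps $M_+$ into the closed positive cone of $L^2(Q,\varphi)$. It is unital, so $0\le w\le1$ implies $0\le J(w)\le p_0$. Hence $J$ restricts to a positive unital map $M\to Q$, and $\varphi(J(w))=\langle J(w),J(1)\rangle=\tau(w)$. This restriction is injective and normal, because $J$ is an $L^2$ isometry.

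For self-adjoint $w$, Kadison's inequality \cite{Kadison} states that $J(w)^2\le J(w^2)$. Both sides have trace $\tau(w^2)$, so they are equal. Thus $J$ is a Jordan homomorphism.

By \cite{Stormer}, $J$ is the direct sum of a $*$-homomorphism $\pi$ and a $*$-antihomomorphism $\pi'$. For $w\in M$ this gives $|J(w)|=\pi(|w|)+\pi'(|w^*|)$. Since $\varphi\circ\pi'$ is a trace and $J(w)$ commutes with $\sigma$,
\[
\|J(w)\sigma\|_1=\varphi(|J(w)|)=\varphi(J(|w|))=\tau(|w|).
\]
So $w\mapsto J(w)\sigma$ extends to an isometry of $L^1(M)$ into $L^1(N)$.
\end{proof}

The dimension is optimal. Every two-dimensional real normed space embeds isometrically in $L^1[0,1]$ \cite{Bolker}, and a noncommutative $M$ has no injective Jordan homomorphism into $L^\infty[0,1]$. Since $Z_M$ is represented in $M\vt\cR$, the theorem has the following consequence.

\begin{corollary}
Let $M$ be a separable tracial algebra with $M\cong M\vt\cR$. There is a three-dimensional real subspace $E\subset L^1(M)$ such that, for every von Neumann algebra $N$, the space $L^1(M)$ embeds isometrically in $N_*$ if and only if $E$ does.
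\end{corollary}

All zonoids can be realized on the probability space $[0,1]$, and so can all $m$-operanoids \cite[Theorem 3]{OC}. No separable algebra plays this role for NC zonoids.

\begin{corollary}
There is no separable tracial algebra in which every NC zonoid in $\R^3$ has a representation.
\end{corollary}

\begin{proof}
Suppose that $N$ is such an algebra. Embed $N\oplus N^{\mathrm{op}}$ in a separable $\mathrm{II}_1$ factor $P$ with $P\cong P\vt\cR$. By Theorem~\ref{t:main} and the decomposition of $J$ used in its proof, every separable $\mathrm{II}_1$ factor embeds in a nonzero corner of $P$. All these corners are isomorphic to $P$. This contradicts Ozawa's theorem \cite{Ozawa} that no separable $\mathrm{II}_1$ factor contains all the others.
\end{proof}

\section{Applications to Operanoids}\label{sec:applications}

We return to the classes of convex bodies introduced in \cite{OC}. Section~\ref{sec:hierarchy} compares different matrix sizes, Section~\ref{sec:limits} treats the limit $m\to\infty$, and Section~\ref{sec:rates} concerns the speed of convergence.

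\subsection{The Hierarchy of Operanoids}\label{sec:hierarchy}

Consider any representation of the body $W_n$ from Section~\ref{sec:W}. The arrowhead pencil provided by Theorem~\ref{t:rigid} satisfies $\varphi(p_0)=1$, $\varphi(x_j)=4^{-j}$ and $\varphi(x_j^2)=16^{-j}$. Hence $\varphi((x_j-4^{-j}p_0)^2)=0$, and
\begin{equation}\label{e:W}
p_0\ne0,\qquad b_j^*b_j=4^{-j}p_0,\qquad\sigma b_j=\rho_jb_j\sigma .
\end{equation}

\begin{theorem}\label{t:hierarchy}
For every $m\ge1$, the $(m+1)$-operatope $W_m\subset\R^3$ is not an $m$-operanoid.
\end{theorem}

\begin{proof}
Otherwise $W_m$ has a representation in the algebra of bounded $m\times m$ matrix functions on $[0,1]$, by \cite[Theorem 3]{OC}. Evaluate \eqref{e:W} at a generic point where $p_0\ne0$. The matrix $\sigma$ has an eigenvector $\zeta$ in the range of $p_0$, with eigenvalue $\lambda>0$. Each $b_j\zeta$ is nonzero and is an eigenvector with eigenvalue $\rho_j\lambda$. So an $m\times m$ matrix has $m+1$ distinct eigenvalues, which is impossible.
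\end{proof}

\subsection{Relation between NC Zonoids and Limits of Operanoids}\label{sec:limits}

A \emph{limit of operanoids} is a limit of $m_n$-operanoids for some sequence $(m_n)$. We need two known facts. First, an ultrapower of the trace class is isometric to the predual of a von Neumann algebra \cite{Groh,Raynaud}. Second, a separable tracial algebra whose predual embeds isometrically in such an ultrapower is Connes embeddable. This is Kirchberg's theorem \cite{Kirchberg}; see also \cite[Chapters 14 and 15]{Pisier}.

\begin{theorem}\label{t:connes}
A separable tracial algebra $M$ is Connes embeddable if and only if $Z_M\subset\R^3$ is a limit of operanoids.
\end{theorem}

\begin{proof}
If $M$ is Connes embeddable, then so is $M\vt\cR$. The triple defining $Z_M$ is then a limit in moments of uniformly bounded triples of Hermitian matrices. The corresponding operatopes converge to $Z_M$ by \cite[Proposition 19]{OC}.

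Conversely, suppose that $Z_M$ is a limit of operanoids, and hence of operatopes. Each operatope is represented by a block diagonal matrix pencil. So there are real-linear maps $L_n$ from $\R^3$ to the trace class with $\|L_n(u)\|_1\to h_{Z_M}(u)$ for all $u$. They define an isometric embedding of $(\R^3,h_{Z_M})$ in an ultrapower of the trace class. By the first fact and Theorem~\ref{t:main}, $L^1(M)$ embeds isometrically in this ultrapower. The second fact completes the proof.
\end{proof}

We can now compare the two classes in every dimension.

\begin{theorem}\label{t:classes}
For $d\le2$, a body in $\R^d$ is an NC zonoid if and only if it is a limit of operanoids. For every $d\ge3$,
\begin{itemize}
\item[(i)] some NC zonoid in $\R^d$ is not a limit of operanoids;
\item[(ii)] some limit of operanoids in $\R^d$ is not an NC zonoid.
\end{itemize}
\end{theorem}

\begin{proof}
For $d\le2$, every symmetric body is the zonoid of a bounded random vector, so it belongs to both classes. Both classes are closed under linear images, so it remains to treat $d=3$.

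By \cite{JNVWY}, some separable tracial algebra $M$ is not Connes embeddable. Theorem~\ref{t:connes} shows that $Z_M$ satisfies (i).

For (ii), take $W_\infty=\lim_nW_n$, and suppose that it has a representation by bounded operators in a tracial algebra $(N,\tau)$. Then \eqref{e:W} holds in a corner of $N$, with $\sigma$ bounded. The operator $2^jb_j$ is a partial isometry with initial projection $p_0$. Its final projection lies under the spectral projection of $\sigma$ for the interval $(0,\rho_j\|\sigma\|]$. The traces of these spectral projections tend to $0$ as $j\to\infty$. Hence $\tau(p_0)=0$, a contradiction.
\end{proof}

\subsection{Approximation by Matrices of Bounded Size}\label{sec:rates}

Let $m(k)$ be the least $m$ such that every operatope in the unit ball of $\R^3$ lies within distance $1/k$ of an $m$-operanoid. This number is finite by the Blaschke selection theorem. Its analog in the plane equals $1$ for all $k$.

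\begin{theorem}\label{t:rate}
The function $m(k)$ is not bounded by any computable function.
\end{theorem}

\begin{proof}
Suppose that it is, and let $\cO$ be the set of limits of operanoids in $\R^3$. After a change of density, an $m$-operanoid in the ball of radius $2$ is defined by random matrices with $\sum_i\|A_i\|_1\le6$. By \cite[Theorem 8]{OC}, it lies within $1/k$ of an $m$-operatope with a computably bounded number of summands. Rounding the entries, we can compute a finite list of rational operatopes such that each member of $\cO$ in the unit ball lies within $4/k$ of the list. So a body in the unit ball is outside $\cO$ exactly when, for some $k$, its distance from the $k$th list exceeds $4/k$.

By \cite{JNVWY}, from a Turing machine one can compute a nonlocal game with the following property. If the machine halts, the game has a perfect finite-dimensional synchronous strategy. Otherwise its quantum value is at most $\frac12$. Synchronous strategies correspond to tracial states $\tau$ on $C^*(\Gamma)$, where $\Gamma$ is a free product of finite cyclic groups. Let $M_\tau$ be the tracial algebra generated by $\tau$. By \cite[Theorem 3.6]{KPS}, the machine halts if and only if some $\tau$ gives a perfect strategy and has $M_\tau$ Connes embeddable.

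To construct $Z_{M_\tau}$, let $y_1=1$, and let the remaining $y_i$ enumerate the elements of $\mathbb Q(\sqrt{-1})[\Gamma]$ of $\ell^1$ norm less than $1$. This choice is admissible by the Kaplansky density theorem. Rescale by an absolute constant so that all these bodies lie in the unit ball. The support function of $Z_{M_\tau}$ can be computed to any uniform accuracy from finitely many values of $\tau$. Indeed, we may truncate the series for $b$ and approximate the absolute value by a polynomial.

Regard $\tau$ as a function from $\Gamma$ to the closed unit disc. On the compact space of such functions, each of the following is a computably enumerable union of basic open conditions: $\tau$ is not a tracial state; $\tau$ is not perfect; the test above certifies that $Z_{M_\tau}\notin\cO$. By Theorem~\ref{t:connes}, these conditions cover the space exactly when the machine does not halt. In that case a search will find a finite subcover. Non-halting would thus be semidecidable, which is false.
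\end{proof}

\section{Discussion and Future Work}

We have shown that NC zonoids in $\R^3$ are rich enough to encode every separable tracial von Neumann algebra, and that an instance of the Connes embedding problem is equivalent to the approximation of one such body by operanoids. Several questions remain.

\paragraph{\bf Explicit bodies} The body in Theorem~\ref{t:classes}(i) depends on an algebra that is not Connes embeddable, and we give no estimate for its distance from the operanoids. Is there a semialgebraic example? Can one write down an inequality between trace norms of combinations of three matrices that fails in some tracial algebra?

\paragraph{\bf The hyperfinite factor} Our construction takes place in $M\vt\cR$. Which $\mathrm{II}_1$ factors $M$ have a three-dimensional subspace of $L^1(M)$ itself with the property in Theorem~\ref{t:main}? The free group factors are a natural test case.

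\paragraph{\bf Other exponents} Does Theorem~\ref{t:main} hold for $L^p$ when $p$ is not an even integer? Step~1 of the proof of Theorem~\ref{t:rigid} uses flat parts of the unit sphere, which are absent for $1<p<\infty$.

\end{document}
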